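# PSEUDO-MAXIMUM LIKELIHOOD ESTIMATION OF NONSTATIONARY MULTIVARIATE GARCH MODELS

Claude

*Autonomous unpublished manuscript*

The Gaussian pseudo-maximum likelihood estimate of the dynamic parameters of a first-order BEKK model is shown to be consistent and asymptotically normal, at the usual rate, with no stationarity assumption. Explosive processes and processes on the boundary of the stationarity region are covered, and the ordinary sandwich standard errors remain valid. The intercept is estimated at rate $T^{1/4}$ on the boundary and, for Gaussian innovations, cannot be estimated consistently beyond it. The main condition is one of primitivity, which holds for almost all coefficient matrices in the standard parameterization.

**1. Introduction.** The BEKK model of Engle and Kroner [9] describes the conditional covariance matrix of a $d\times1$ time series. Its first-order form is, for $t\ge1$,

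$$x_t=H_t^{1/2}\varepsilon_t,\tag{1}$$

$$H_{t+1}=\Omega_0+\mathcal A_0(x_tx_t')+\mathcal B_0(H_t).\tag{2}$$

Here the $\varepsilon_t$ are independent and identically distributed, the square root is the symmetric one, and $\Omega_0$, $H_1$ are unknown positive definite matrices. The linear maps $\mathcal A_0,\mathcal B_0$ are the values, at an unknown $r\times1$ vector $\zeta_0$, of known finite sums

$$\mathcal A_\zeta(S)=\sum_iA_i(\zeta)SA_i(\zeta)',\qquad \mathcal B_\zeta(S)=\sum_iB_i(\zeta)SB_i(\zeta)'.\tag{3}$$

We take $H_1$ nonrandom. A random $H_1$ independent of the $\varepsilon_t$ is handled by conditioning.

Existing estimation theory for this model assumes stationarity. Asymptotic normality was obtained by Comte and Lieberman [8] under eighth moments of $x_t$, by Hafner and Preminger [15] under sixth moments, and by Bardet and Wintenberger [3] in a region where fourth moments exist. The recent tensor version of Gong and Jiang [14] also assumes stationarity, and its conditions are checked under sixth moments. Sufficient conditions for stationarity were given by Boussama, Fuchs and Stelzer [5] and, for pure ARCH models, by Matsui and Pedersen [19].

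For $d=1$ more is known. Nelson [20] showed that stationarity is decided by the sign of a Lyapunov exponent. Jensen and Rahbek [16, 17], holding the intercept fixed, found that estimates of the other parameters remain asymptotically normal in the explosive case. Francq and Zakoïan [11, 12] treated the unconstrained estimate and derived tests of stationarity; on the boundary their central limit theorem needs an additional assumption. We know of no counterpart of these results for BEKK models with $d>1$, and our purpose is to supply one.

The univariate proofs use the fact that, when the variance is large, its successive growth factors are nearly independent. For $d>1$ the growth factors depend on the shape of $H_t$, which evolves nonlinearly. Also, the smallest eigenvalue of $H_t$ might fall far behind the largest. This matters even under stationarity: Avarucci, Beutner and Zaffaroni [2] exhibited pure ARCH models whose score has finite variance only if $x_t$ does.

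Our starting point is a device of Robinson and Zaffaroni ([21], Lemmas 4 and 5) for stationary scalar ARCH($\infty$) models, which draws on Berkes, Horváth and Kokoszka [4]. They bound the fitted variance below by finitely many recent terms, whose normalized sum has negative moments of any prescribed order if enough terms are kept. Ratios of variances then have moments that the variances themselves may lack. We prove a matrix version which holds conditionally on an arbitrary past, and so needs no stationarity. It controls the derivatives of the likelihood, and it also leads to an ergodic theorem for the shape of $H_t$.

To define the estimate, put $l=d(d+1)/2$, let $\omega$ list the $l$ distinct elements of a symmetric matrix $\Omega$, and write $\theta=(\omega',\zeta')'$. Let

$$H_{t+1}(\theta)=\Omega+\mathcal A_\zeta(x_tx_t')+\mathcal B_\zeta(H_t(\theta)),\qquad H_1(\theta)=H_1,\tag{4}$$

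$$q_t(\theta)=x_t'H_t(\theta)^{-1}x_t+\ln\det H_t(\theta),\qquad Q_T(\theta)=T^{-1}\sum_{t=1}^Tq_t(\theta).$$

Thus $H_t(\theta_0)=H_t$. An over-bar indicates that (4) is started instead from an arbitrarily chosen positive definite $\bar H_1$. The pseudo-maximum likelihood estimate $\hat\theta_T=(\hat\omega_T',\hat\zeta_T')'$ is any measurable minimizer of $\bar Q_T$ over a compact set $\Theta$.

Section 2 contains the limit theory. It includes the stationary case, because inference should not require knowledge of the regime. Section 3 checks the conditions for the standard parameterization, Section 4 concerns the intercept and the detection of nonstationarity, and Section 5 proves the lemmas.

**2. Assumptions and main results.** Inequalities between symmetric matrices refer to the positive semidefinite order, $\|\cdot\|$ is the operator norm and $\rho(\cdot)$ the spectral radius. Generic positive constants $c,K$ do not depend on $t$, $T$ or $\theta$.

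ASSUMPTION A. $E\varepsilon_1=0$, $E\varepsilon_1\varepsilon_1'=I$ and $E|\varepsilon_1|^4<\infty$. Also, $\varepsilon_1$ has a bounded density which is bounded away from zero on compact sets.

ASSUMPTION B. $\Theta=\mathcal O\times\Upsilon$, where $\mathcal O=\{\omega:\omega_LI\le\Omega\le\omega_UI\}$, $0<\omega_L<\omega_U<\infty$, and $\Upsilon$ is compact. The point $\theta_0$ lies in the interior of $\Theta$.

ASSUMPTION C. The maps (3) are three times continuously differentiable in $\zeta$ on an open set containing $\Upsilon$. For $\zeta\in\Upsilon$, $\mathcal A_\zeta(I)>0$ and $\mathcal B_\zeta(I)>0$.

ASSUMPTION D. On $\Upsilon$ the function $\zeta\mapsto(\mathcal A_\zeta,\mathcal B_\zeta)$ takes the value $(\mathcal A_0,\mathcal B_0)$ only at $\zeta_0$, where its derivative has rank $r$.

ASSUMPTION E. $\mathcal A_0$ and $\mathcal B_0$ are invertible on the space of symmetric matrices. For some $k\ge1$, $(\mathcal A_0+\mathcal B_0)^k(S)>0$ for every nonzero $S\ge0$.

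Assumptions A–E are in force throughout, except in Corollary 1, where C–E are verified. None of them restricts the size of $\mathcal A_0$ or $\mathcal B_0$, and we do not require $\rho(\mathcal B_\zeta)<1$. The second part of Assumption E is primitivity: volatility in any direction eventually reaches every direction. It is automatic for $d=1$. For $d>1$ it excludes diagonal and scalar models.

Let $\mathcal F_t$ be generated by the $\varepsilon_j$ with $j<t$, and put $h_t=\operatorname{tr}H_t$. Invertibility gives $\operatorname{tr}\mathcal A_0(S)\ge c\operatorname{tr}S$ and $\operatorname{tr}\mathcal B_0(S)\ge c\operatorname{tr}S$ for $S\ge0$. Hence

$$ch_t\le h_{t+1}\le K(1+|\varepsilon_t|^2)h_t.\tag{5}$$

Write $Z_t=(U_t,s_t)=(H_t/h_t,1/h_t)$. This lies in a compact set $\mathcal Z=\{U\ge0:\operatorname{tr}U=1\}\times[0,\bar s]$, where $\bar s=\max(1/h_1,1/\operatorname{tr}\Omega_0)$. For $z=(U,s)$ define

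$$F(z,e)=s\Omega_0+\mathcal A_0(U^{1/2}ee'U^{1/2})+\mathcal B_0(U),\qquad g(z)=E\ln\operatorname{tr}F(z,\varepsilon_1).$$

Then $Z_{t+1}=(F(Z_t,\varepsilon_t),s_t)/\operatorname{tr}F(Z_t,\varepsilon_t)$, which defines a Feller chain on $\mathcal Z$. Both $\{s>0\}$ and $\{s=0\}$ are invariant, the latter corresponding to (2) without intercept. By Lemma 2 there is a unique invariant law $\nu$ on $\{s=0\}$. Put

$$\gamma=\int g\,d\nu,\qquad\gamma^+=\max(\gamma,0).$$

The exponent $\gamma$ does not depend on $\Omega_0$, and for $d=1$ it is Nelson's. We call $\gamma=0$ the boundary case and $\gamma>0$ the explosive case.

PROPOSITION 1. *The chain $H_t$ has an invariant law if and only if $\gamma<0$. Let $\Pi$ be the corresponding law of $Z_t$ if $\gamma<0$, and let $\Pi=\nu$ otherwise. For continuous $\psi$, almost surely (a.s.),*

$$T^{-1}\sum_{t=1}^T\psi(Z_t)\to\int\psi\,d\Pi,\qquad T^{-1}\ln h_T\to\gamma^+.\tag{6}$$

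PROOF. An integrable increment of a stationary real sequence has mean zero, by truncation and dominated convergence. Hence (18) of Lemma 3 excludes an invariant law on $\{s>0\}$ when $\gamma\ge0$. For the same reason any such law $\pi$ satisfies $\int g\,d\pi=0$. By Lemma 2 there is at most one.

As in Breiman [6], the martingale strong law and the Feller property show that a.s. every limit point of the empirical law of $Z_t$ is invariant. It therefore has the form $\alpha\nu+(1-\alpha)\pi$, with $\alpha=1$ if $\pi$ does not exist. By (5) and the same strong law, $T^{-1}\{\ln h_{T+1}-\sum_{t\le T}g(Z_t)\}\to0$ a.s. Since $h_t\ge c$, we obtain $\alpha\gamma\ge0$. So if $\gamma<0$, then $\alpha=0$ and $\pi$ exists. In each case the only limit point is $\Pi$, and (6) follows. □

For $S>0$ put $\phi(S)=\operatorname{tr}S^{-1}+\ln\det S-d$. Considering eigenvalues gives

$$\phi(S)\ge c\min(1,\|S-I\|^2),\qquad\phi(S)\ge\ln\|S\|-1.\tag{7}$$

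If $H>0$ and $S=H_t^{-1/2}HH_t^{-1/2}$, then

$$x_t'H^{-1}x_t+\ln\det H-q_t(\theta_0)=\operatorname{tr}\{(S^{-1}-I)(\varepsilon_t\varepsilon_t'-I)\}+\phi(S).\tag{8}$$

For a triple $\xi=(\tilde\Omega,\tilde{\mathcal A},\tilde{\mathcal B})$ of a symmetric matrix and two linear maps, define

$$w_t(\xi)=\frac{\|\tilde\Omega+\tilde{\mathcal A}(x_tx_t')+\tilde{\mathcal B}(H_t)\|}{h_t(1+|\varepsilon_t|^2)}.$$

THEOREM 1. *As $T\to\infty$, $\hat\zeta_T\to_p\zeta_0$. If $\gamma<0$, also $\hat\omega_T\to_p\omega_0$.*

PROOF. Let $S_t(\theta)=H_t^{-1/2}\bar H_t(\theta)H_t^{-1/2}$, and let $m_t(\theta)$ be the corresponding trace term in (8). Put

$$R_t^*=h_t\max\Big\{\|H_t^{-1}\|,\ \sup_\Theta\|\bar H_t(\theta)^{-1}\|\Big\}.$$

Then $\|S_t(\theta)^{-1}\|\le R_t^*$, and $E(R_t^*)^{7/4}\le K$ by (15).

Fix $\eta>0$. Form $m_t^M(\theta)$ from $m_t(\theta)$ by multiplying by $\mathbb 1(R_t^*\le M)$ and replacing $\varepsilon_t\varepsilon_t'-I$ by the centered version of $\varepsilon_t\varepsilon_t'\mathbb 1(|\varepsilon_t|\le M)$. Choose $M$ so that $E\sup_\Theta|m_t-m_t^M|\le\eta^2$ for all $t$. The $m_t^M(\theta)$ are bounded martingale differences. By Azuma's inequality there is $c_1>0$ such that, for every $\theta$,

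$$P\Big(\Big|\sum_{t\le T}m_t^M(\theta)\Big|>\eta T\Big)\le2e^{-c_1T}.\tag{9}$$

Take $0<\delta<c_1/\{4(l+r)\}$, and let $\Theta_1$ be the compact subset of $\Theta$ on which $\rho(\mathcal B_\zeta)\le e^{\gamma^++\delta}$.

Outside $\Theta_1$, (6) gives, uniformly,

$$\|S_t(\theta)\|\ge c\|\mathcal B_\zeta^{t-1}(I)\|/h_t\ge c\rho(\mathcal B_\zeta)^{t-1}/h_t\ge e^{\delta t-o(t)}.$$

Also $T^{-1}\sum_t\sup_\Theta|m_t|=O_p(1)$. By (7) and (8), $\bar Q_T(\theta)-Q_T(\theta_0)\to_p\infty$ uniformly outside $\Theta_1$. But Lemma 7 gives

$$\bar Q_T(\hat\theta_T)\le\bar Q_T(\theta_0)=Q_T(\theta_0)+o_p(1),$$

so $P(\hat\theta_T\in\Theta_1)\to1$.

On $\Theta_1$, Cauchy's formula and compactness give $\|\mathcal B_\zeta^j\|\le Ke^{(\gamma^++2\delta)j}$. Iterating (4) and using (6), we find that $\bar H_t(\theta)/h_t$ has Lipschitz constant $O(e^{3\delta t})$ a.s. on $\Theta_1$. The same is then true of $m_t^M(\theta)$. Apply (9) on a net of $\Theta_1$ with mesh $e^{-4\delta T}$ and at most $Ke^{4\delta(l+r)T}$ points. With probability at least $1-\eta-o(1)$, we obtain $\sup_{\Theta_1}|T^{-1}\sum_tm_t|\le3\eta$. Since $\eta$ is arbitrary, (8) yields $T^{-1}\sum_t\phi(S_t(\hat\theta_T))\to_p0$.

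Finally put $\xi(\theta)=(\Omega-\Omega_0,\mathcal A_\zeta-\mathcal A_0,\mathcal B_\zeta-\mathcal B_0)$. The matrix in the numerator of $w_t(\xi(\theta))$ equals

$$\bar H_{t+1}(\theta)-H_{t+1}-\mathcal B_\zeta(\bar H_t(\theta)-H_t).$$

As $w_t(\xi(\theta))\le K$, (5) and (7) give $w_t(\xi(\theta))^2\le K\{\phi(S_t(\theta))+\phi(S_{t+1}(\theta))\}$. Lemma 8, Assumption D and compactness complete the proof. □

The local analysis must be uniform in $\omega$, since $\hat\omega_T$ need not be consistent. For the small $\delta_0$ chosen in Lemma 5, put

$$\mathcal N=\mathcal O\times\{|\zeta-\zeta_0|\le\delta_0\},\qquad\mathcal N^+=\{\tfrac12\omega_LI\le\Omega\le2\omega_UI\}\times\{|\zeta-\zeta_0|\le2\delta_0\}.$$

With $\partial^\alpha$ denoting derivatives in $\theta$, define

$$\lambda_t=\inf_{\mathcal N^+}\lambda_{\min}(H_t(\theta)),\qquad R_t=\lambda_t^{-1}\sup_{\mathcal N^+}\max_{0\le|\alpha|\le3}\|\partial^\alpha H_t(\theta)\|,$$

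$$\beta_t=\sum_{j=0}^{t-1}\sup_{\mathcal N}\big(\|\mathcal B_\zeta^j\|+\|\partial\mathcal B_\zeta^j/\partial\zeta\|\big),\qquad\Xi_T=\sum_{t=1}^T\frac{\beta_t}{\lambda_t}R_t^{3/2}(1+|\varepsilon_t|^2).$$

The variable $\Xi_T$ bounds the effect of $\omega$ on the score for $\zeta$. Also let

$$D_{ti}(\theta)=H_t(\theta)^{-1/2}\frac{\partial H_t(\theta)}{\partial\theta_i}H_t(\theta)^{-1/2},\qquad u_t(\theta)=\frac{\partial q_t(\theta)}{\partial\theta},$$

and let $J_t(\theta)$ have elements $\operatorname{tr}\{D_{ti}(\theta)D_{tj}(\theta)\}$. An omitted argument is $\theta_0$, so that $u_{ti}=\operatorname{tr}\{D_{ti}(I-\varepsilon_t\varepsilon_t')\}$. Write $Q_T^{(1)}=T^{-1}\sum_tu_t$. Subscripts $\omega,\zeta$ indicate blocks.

PROPOSITION 2. *There are nonrandom matrices $J,G$ such that*

$$T^{-1}\sum_{t=1}^TJ_t\to_pJ,\qquad T^{-1}\sum_{t=1}^Tu_tu_t'\to_pG,\qquad T^{1/2}Q_T^{(1)}\to_dN(0,G).$$

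*If $\gamma<0$, $J$ and $G$ are positive definite. If $\gamma\ge0$, $J_{\zeta\zeta}$ and $G_{\zeta\zeta}$ are positive definite and the other blocks vanish. Uniformly for $\theta=\theta_0+\Delta\in\mathcal N$,*

$$Q_T(\theta)-Q_T(\theta_0)=\Delta'Q_T^{(1)}+\tfrac12\Delta'\{J+o_p(1)\}\Delta+O_p(1)|\Delta|^3.\tag{10}$$

PROOF. By Lemmas 5 and 6, $D_t=(D_{ti})_i$ is bounded in $L^3$. A dot denoting a directional derivative at $\theta_0$, we have

$$\dot H_{t+1}-\mathcal B_0(\dot H_t)=\dot\Omega+\dot{\mathcal A}(x_tx_t')+\dot{\mathcal B}(H_t).\tag{11}$$

With $n$ as in (16), iterate (11) $jn$ times, and form $D_t^{(j)}$ from $D_t$ by dropping the term $\mathcal B_0^{jn}(\dot H_{t-jn})$. Since $\mathcal B_0$ preserves order, (16) gives

$$\|D_{ti}-D_{ti}^{(j)}\|\le\|D_{t-jn,i}\|\,\kappa_{t-jn}\cdots\kappa_{t-2n}\kappa_{t-n}.$$

The right side tends to zero in $L^3$ as $j\to\infty$, uniformly in $t>jn$.

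Now $D_t^{(j)}$ is a fixed function of $Z_{t-jn}$ and $\varepsilon_{t-jn},\dots,\varepsilon_{t-1}$. At each $z\in\mathcal Z$ it is a.s. continuous in $z$, because the matrix to be inverted is a.s. nonsingular by Lemma 1. For bounded continuous $\psi$, therefore, $E\{\psi(D_t^{(j)})\mid\mathcal F_{t-jn}\}$ is a continuous function of $Z_{t-jn}$. By (6), and the martingale strong law along residue classes modulo $jn$, the averages of $\psi(D_t^{(j)})$ converge to a constant. The $L^3$ bounds extend this, in $L^1$, to quadratic $\psi$, and then allow $j\to\infty$. Thus the averages of $J_t$ and $E(u_tu_t'\mid\mathcal F_t)$ converge in $L^1$ to constants $J$ and $G$.

Since $\varepsilon_t$ is independent of $D_t$, the $|u_t|^2$ are uniformly integrable. This gives the second limit and, by Brown's martingale central limit theorem [7], the third. The Hessian of $q_t$ at $\theta_0$ differs from $J_t$ by a martingale difference bounded in $L^{3/2}$. So (10) follows from Lemmas 5 and 6.

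For a vector $v$, let $\xi$ be the derivative of $(\Omega,\mathcal A_\zeta,\mathcal B_\zeta)$ in direction $v$. By (5) and (11), $w_t(\xi)^2\le Kv'(J_t+J_{t+1})v$. Lemma 8 and Assumption D give the stated definiteness of $J$ or $J_{\zeta\zeta}$. Assumption A implies $c\|D\|^2\le\operatorname{Var}(\varepsilon_1'D\varepsilon_1)\le K\|D\|^2$ for symmetric $D$, so $cJ\le G\le KJ$. For a coordinate of $\omega$ we have $\|D_{ti}\|\le K\beta_t/\lambda_t$, so $J_{\omega\omega}=0$ when $\gamma\ge0$, by Lemma 7. □

Let $\Sigma=J_{\zeta\zeta}^{-1}G_{\zeta\zeta}J_{\zeta\zeta}^{-1}$ if $\gamma\ge0$, and $\Sigma=(J^{-1}GJ^{-1})_{\zeta\zeta}$ if $\gamma<0$. For Gaussian $\varepsilon_t$, $G=2J$.

THEOREM 2. *Whatever the value of $\gamma$,*

$$T^{1/2}(\hat\zeta_T-\zeta_0)\to_dN(0,\Sigma).$$

*Moreover, $\hat\omega_T-\omega_0$ is $O_p(T^{-1/2})$ if $\gamma<0$, and $O_p(T^{-1/4})$ if $\gamma=0$.*

PROOF. First let $\gamma<0$. By Lemma 7, (10) holds for $\bar Q_T$ with an additional error $O_p(T^{-1})|\Delta|$. Consistency and $\bar Q_T(\hat\theta_T)\le\bar Q_T(\theta_0)$ then give $\hat\theta_T-\theta_0=O_p(T^{-1/2})$. Put $\Delta^*=-J^{-1}Q_T^{(1)}$. For $\Delta=O_p(T^{-1/2})$ the expansion equals

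$$\tfrac12(\Delta-\Delta^*)'J(\Delta-\Delta^*)-\tfrac12\Delta^{*\prime}J\Delta^*+o_p(T^{-1}).$$

Comparing $\hat\theta_T$ with $\theta_0+\Delta^*$ gives $\hat\theta_T-\theta_0=\Delta^*+o_p(T^{-1/2})$, as required.

Now let $\gamma\ge0$. By Lemma 6, $\sum_{t\le T}\sup_{\mathcal N}\|\partial^2q_t/\partial\omega\,\partial\zeta'\|\le K\Xi_T$. With Lemma 7 this gives, uniformly on $\mathcal N$,

$$\begin{aligned}\bar Q_T(\omega,\zeta)-\bar Q_T(\omega,\zeta_0)={}&Q_T(\omega_0,\zeta)-Q_T(\theta_0)\\&+O_p(T^{-1})\,|\zeta-\zeta_0|\,(1+|\omega-\omega_0|\Xi_T).\end{aligned}\tag{12}$$

The left side is nonpositive at $\hat\theta_T$, and $\Xi_T=O_p(T^{1/2})$. Hence (10) and Theorem 1 give $\hat\zeta_T-\zeta_0=O_p(T^{-1/2})$. If also

$$|\hat\omega_T-\omega_0|\,\Xi_T=o_p(T^{1/2}),\tag{13}$$

then the comparison above, made with $\omega$ fixed at $\hat\omega_T$, gives $\hat\zeta_T-\zeta_0=-J_{\zeta\zeta}^{-1}Q^{(1)}_{T,\zeta}+o_p(T^{-1/2})$. For $\gamma>0$, (13) holds because $\Xi_T=O_p(1)$. It remains to prove the rate for $\hat\omega_T$ when $\gamma=0$, which also implies (13).

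At $\hat\theta_T$, (12) is $O_p(T^{-1})$. Since $\bar Q_T(\hat\theta_T)\le\bar Q_T(\theta_0)$, Lemma 7 gives

$$T\{Q_T(\hat\omega_T,\zeta_0)-Q_T(\theta_0)\}\le O_p(1).$$

We have $H_t(\omega,\zeta_0)=H_t+\Gamma_t(\Omega-\Omega_0)$, where $\Gamma_t=\sum_{j=0}^{t-2}\mathcal B_0^j$. By Lemma 4, $\rho(\mathcal B_0)<1$, so $\Gamma_t$ and $\Gamma_t^{-1}$ are bounded for $t\ge2$. Apply (8) with $H=H_t(\omega,\zeta_0)$. The resulting $S$ and $S^{-1}$ are bounded, and $\|S-I\|\ge c|\omega-\omega_0|/h_t$ for $t\ge2$. Each derivative of $S^{-1}$ in $\omega$, of fixed positive order, is bounded by $K/\lambda_t$.

Let $M_T(\omega)$ be the sum of the trace terms. It is a martingale and $M_T(\omega_0)=0$. By Sobolev's inequality on the convex body $\mathcal O$, and Lemma 7,

$$E\sup_{\mathcal O}\Big|\frac{\partial M_T}{\partial\omega}\Big|^2\le K\sum_{1\le|\alpha|\le l+1}\int_{\mathcal O}E|\partial^\alpha M_T|^2\,d\omega\le K\sum_{t=1}^TE\lambda_t^{-2}\le KE\Xi_T\le KT^{1/2}.$$

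Therefore

$$c|\hat\omega_T-\omega_0|^2\sum_{t=2}^Th_t^{-2}\le O_p(T^{1/4})|\hat\omega_T-\omega_0|+O_p(1),$$

and Lemma 4 gives $\hat\omega_T-\omega_0=O_p(T^{-1/4})$. □

The form of $\Sigma$ changes at $\gamma=0$, but no change is needed in its estimate. Define

$$\hat J=T^{-1}\sum_{t=1}^T\bar J_t(\hat\theta_T),\qquad\hat G=T^{-1}\sum_{t=1}^T\bar u_t(\hat\theta_T)\bar u_t(\hat\theta_T)',\qquad\hat\Sigma=(\hat J^{-1}\hat G\hat J^{-1})_{\zeta\zeta}.$$

THEOREM 3. *Whatever the value of $\gamma$, $\hat\Sigma\to_p\Sigma$. Hence $T^{1/2}\hat\Sigma^{-1/2}(\hat\zeta_T-\zeta_0)\to_dN(0,I)$.*

PROOF. Lemma 5 implies $\max_{t\le T}R_t=o_p(T)$, so $|\hat\zeta_T-\zeta_0|^2\max_{t\le T}R_t\to_p0$. By (21), with probability tending to one,

$$cH_t\le H_t(\theta)\le KH_t,\qquad cH_t\le\bar H_t(\theta)\le KH_t\tag{14}$$

for all $t\le T$, $\omega\in\mathcal O$ and $|\zeta-\zeta_0|\le|\hat\zeta_T-\zeta_0|$. On this event Lemma 6 gives

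$$|u_t(\hat\theta_T)-u_t|\le K\eta_tR_t^{1/2}(1+|\varepsilon_t|^2),\qquad\|J_t(\hat\theta_T)-J_t\|\le K\eta_tR_t,$$

where $\eta_t=|\hat\zeta_T-\zeta_0|R_t^{1/2}+|\hat\omega_T-\omega_0|\beta_t/\lambda_t$. The first term of $\eta_t$ is $o_p(1)$ uniformly in $t\le T$. So is the second if $\gamma\le0$, while if $\gamma>0$ it decays exponentially in $t$. Proposition 2 and Lemma 7 now give $\hat J\to_pJ$ and $\hat G\to_pG$. This settles the case $\gamma<0$.

For $\gamma\ge0$ put $C_T=\hat J_{\omega\omega}^{-1}\hat J_{\omega\zeta}$. The last $r$ rows of $\hat J^{-1}$ are $(\hat J_{\zeta\zeta}-\hat J_{\zeta\omega}C_T)^{-1}(-C_T',I)$. In view of the vanishing blocks of $J$ and $G$, it suffices that $C_T=O_p(1)$. By Lemmas 6 and 7, $\|T\hat J_{\omega\zeta}\|=O_p(1+\Xi_T)$. The derivative of $\bar H_t(\theta)$ in $\Omega$ is $\sum_{j=0}^{t-2}\mathcal B_\zeta^j$. If $\gamma=0$, this has a bounded inverse for $t\ge2$ and $\theta\in\mathcal N$, so (14) gives $T\hat J_{\omega\omega}\ge c\sum_{t=2}^Th_t^{-2}I$. If $\gamma>0$, the term $t=2$ gives $T\hat J_{\omega\omega}\ge ch_2^{-2}I$. In both cases Lemmas 4 and 7 give $C_T=O_p(1)$. □

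**3. The standard BEKK model.** The usual specification is

$$H_{t+1}=\Omega_0+A_0x_tx_t'A_0'+B_0H_tB_0',$$

where $\zeta$ lists the $2d^2$ elements of $A$ and $B$.

COROLLARY 1. *Let Assumptions* A *and* B *hold. Let $\Upsilon$ consist of pairs of nonsingular matrices and contain only one of the pairs $(\pm A_0,\pm B_0)$. Suppose that $\operatorname{tr}B_0\ne0$, and that no subspace of $\mathbb C^d$ other than $\{0\}$ and $\mathbb C^d$ is invariant under both $A_0$ and $B_0$. Then Theorems 1–3 hold.*

PROOF. Assumption C and the invertibility in E are immediate. If $Avv'A'=A_0vv'A_0'$ for all $v$, then $Av=\pm A_0v$ for each $v$, so $A=\pm A_0$. If $\dot Av(A_0v)'+A_0v(\dot Av)'=0$ for all $v$, then $\dot A=0$. The same applies to $B$, and D follows.

Primitivity belongs to the Perron–Frobenius theory of positive maps (see Evans and Høegh-Krohn [10]), but we give a direct argument. Drop the zero subscripts. Let $\mathcal S_k$ be the complex span of the products of $k$ factors from $\{A,B\}$, and put $\mathcal V_k=\mathcal S_kB^{-k}$. Both $\mathcal V_k$ and $B\mathcal V_kB^{-1}$ lie in $\mathcal V_{k+1}$. So for large $k$, $\mathcal V_k$ is a fixed space $\mathcal V$ with $B\mathcal VB^{-1}=\mathcal V$. It contains $I$ and $AB^{-1}$, and it is an algebra because $\mathcal V_k(B^k\mathcal V_kB^{-k})\subset\mathcal V_{2k}$. Any subspace invariant under $\mathcal V$ and $B$ is trivial.

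The image of $\mathbb C^d$ under the radical of $\mathcal V$ is such a subspace, and is proper by nilpotency. Thus $\mathcal V$ is semisimple. Conjugation by $B$ permutes its minimal central idempotents $e$. If none were fixed, every $eBe$ would vanish, giving $\operatorname{tr}B=0$. So one is fixed, its range is invariant, and it equals $I$. Hence $\mathcal V$ is simple.

By the Skolem–Noether theorem there is an invertible $X\in\mathcal V$ such that $X^{-1}B$ commutes with $\mathcal V$, and hence with $B$. Its eigenspaces are invariant, so it is scalar. Thus $A,B\in\mathcal V$, and by Burnside's theorem $\mathcal V$ and $\mathcal S_k$ contain all matrices. Finally, $v'(\mathcal A_0+\mathcal B_0)^k(S)v$ is the sum of $|S^{1/2}X'v|^2$ over all products $X$ of length $k$, which is positive when $v\ne0$ and $S\ne0$. □

The conditions on $(A_0,B_0)$ hold for Lebesgue-almost every pair. Indeed, when $B_0$ has distinct eigenvalues, the subspace condition holds as soon as $A_0$ has no zero element in an eigenbasis of $B_0$.

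All three regimes occur. Take an admissible pair with $\|B_0\|<1$ and replace $A_0$ by $\tau A_0$, $\tau>0$. Jensen's inequality and the first bound in the proof of Lemma 1 give

$$2\ln\tau-K\le\gamma\le\ln(\tau^2\|A_0\|^2+\|B_0\|^2).$$

Also $\gamma$ is continuous in $\tau$, because weak limits of invariant laws are invariant and $\nu$ is unique. So $\gamma$ takes negative, zero and positive values.

**4. The intercept and the detection of nonstationarity.** The statements about $\omega_0$ in the nonstationary cases of Theorem 2 cannot be improved by using another estimate. For $d=1$, the failure of consistency in the explosive case was studied in [11, 12].

COROLLARY 2. *Let $\varepsilon_t$ be Gaussian, and let $\zeta_0$ and $H_1$ be known. If $\gamma>0$, no estimate of $\omega$ is consistent at both $\omega_0$ and another point of $\mathcal O$. If $\gamma=0$, there are $c>0$ and $\omega_T$ with $|\omega_T-\omega_0|=2cT^{-1/4}$ such that every estimate has error at least $cT^{-1/4}$, with probability at least $1/4$, under one of $\omega_0,\omega_T$.*

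PROOF. If $\gamma>0$, Lemmas 6 and 7 give $\sum_t|q_t(\omega,\zeta_0)-q_t(\theta_0)|<\infty$ a.s. The likelihood ratio of $\omega$ to $\omega_0$ thus has a positive limit under $\omega_0$. So events whose probabilities tend to zero under $\omega$ have the same property under $\omega_0$, which excludes consistency at both.

If $\gamma=0$, (8) and the bounds in the proof of Theorem 2 show that the Kullback–Leibler divergence is at most

$$K|\omega-\omega_0|^2\sum_{t\le T}E\lambda_t^{-2}\le K|\omega-\omega_0|^2T^{1/2}.$$

For small $c$, Pinsker's inequality bounds the total variation distance at $\omega_T$ by $1/2$, and the claim follows. □

The regime can be recovered from the fitted matrices. Put $N_T=\sum_{t\le T}\{\operatorname{tr}\bar H_t(\hat\theta_T)\}^{-2}$.

COROLLARY 3. *The ratio $\ln N_T/\ln T$ converges in probability to $1$, $\frac12$ or $0$, according as $\gamma<0$, $\gamma=0$ or $\gamma>0$.*

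PROOF. By (14) we may replace $N_T$ by $\sum_{t\le T}h_t^{-2}$. Apply Proposition 1 and Lemma 4. □

Thus the rule that declares stationarity when $N_T>T^{3/4}$ is correct with probability tending to one. Like our other results, this is pointwise in $\theta_0$; we claim no uniformity near $\gamma=0$.

**5. Technical lemmas.** Lemmas 1–3 apply to the chain started anywhere in $\mathcal Z$. When $s_1=0$ we take $H_1=U_1$ and omit $\Omega_0$ from (2); then (5) still holds. For $n\ge1$ define

$$Y_t(\zeta)=\sum_{j=1}^n\mathcal B_\zeta^{j-1}\mathcal A_\zeta(x_{t+n-j}x_{t+n-j}'),$$

$$L_t=h_t^{-1}\inf_{\zeta\in\Upsilon}\lambda_{\min}(Y_t(\zeta)),\qquad\Lambda_t=\prod_{j=0}^{n-1}(1+|\varepsilon_{t+j}|^2).$$

The first lemma is the matrix form of the device from [4, 21].

LEMMA 1. *For every $p>0$ there are $n$ and $K$ such that $E(L_t^{-p}\mid\mathcal F_t)\le K$.*

PROOF. Let $0<\delta<1$. For a unit vector $v$ and any $M>0$, Assumption A gives $P(|v'\varepsilon_1|\le\delta)\le K\delta M^{d-1}+dM^{-2}$, and so $P(|v'\varepsilon_1|\le\delta)\le K\delta^{2/(d+1)}$. Using a leading eigenvector, we deduce for $W\ge0$ that

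$$P(\varepsilon_1'W\varepsilon_1<\delta\operatorname{tr}W)\le K\delta^{1/(d+1)}.$$

With $k$ as in Assumption E, put $M_i=E(x_{t+k}'Wx_{t+k}\mid\mathcal F_{t+i})$ for $0\le i\le k+1$. Then

$$M_0\ge\operatorname{tr}\{W(\mathcal A_0+\mathcal B_0)^k(H_t)\}\ge ch_t\operatorname{tr}W.$$

By (1) and (2), $M_{i+1}=a_i+\varepsilon_{t+i}'W_i\varepsilon_{t+i}$ and $M_i=a_i+\operatorname{tr}W_i$, for some $\mathcal F_{t+i}$-measurable $a_i\ge0$ and $W_i\ge0$. Hence $P(M_{i+1}<\delta M_i\mid\mathcal F_{t+i})\le K\delta^{1/(d+1)}$. With $b=1/\{(d+1)(k+1)\}$, it follows that

$$P(x_{t+k}'Wx_{t+k}<\delta h_t\operatorname{tr}W\mid\mathcal F_t)\le K\delta^b.$$

Take $n=N(k+1)$, and allow constants to depend on $N$. For fixed $\zeta$ and unit $v$, $v'Y_t(\zeta)v$ is a sum of nonnegative quadratic forms in $x_t,\dots,x_{t+n-1}$. Their matrices have traces $v'\mathcal B_\zeta^{j-1}\mathcal A_\zeta(I)v\ge c$, by Assumption C. Apply the last display in $N$ successive blocks of length $k+1$, using the lower bound in (5). This gives

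$$P(v'Y_t(\zeta)v<\delta h_t\mid\mathcal F_t)\le K\delta^{Nb}.$$

By (5), $v'Y_t(\zeta)v/h_t$ has Lipschitz constant at most $K\Lambda_t$ in $(\zeta,v)$, and $P(\Lambda_t>\delta^{-p-1})\le K\delta^{p+1}$. A net of mesh $\delta^{p+2}$ therefore gives

$$P(L_t<\delta\mid\mathcal F_t)\le K\delta^{p+1}+K\delta^{Nb-(p+2)(r+d)}.$$

For large $N$ this is at most $K\delta^{p+1}$. □

From now on $n$ is the value for $p=14$. The matrices $H_{t+n}$, $H_{t+n}(\theta)$ and $\bar H_{t+n}(\theta)$ all dominate $L_th_tI$. Since $E\Lambda_t^2<\infty$, (5) and Hölder's inequality give

$$L_th_t\ge c(L_t/\Lambda_t)h_{t+n},\qquad E\{(\Lambda_t/L_t)^{7/4}\mid\mathcal F_t\}\le K.\tag{15}$$

Also $H_{t+n}\ge\mathcal B_0^n(H_t)+L_th_tI$ and $\mathcal B_0^n(H_t)\le Kh_tI$. So for $\kappa_t=(1+L_t/K)^{-1}$,

$$\mathcal B_0^n(H_t)\le\kappa_tH_{t+n},\qquad0<\kappa_t\le1,\qquad E(\kappa_t\mid\mathcal F_t)\le1-c.\tag{16}$$

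LEMMA 2. *On $\{s=0\}$ the chain has a unique invariant law $\nu$, and converges to it in total variation at a uniform geometric rate. On $\{s>0\}$ it has at most one invariant law $\pi$. Under either law $U>0$ a.s. Under $\pi$ the support of $U/s$ contains an open ball of symmetric matrices. Under $\nu$ the support of $U$ contains the image of such a ball under $H\mapsto H/\operatorname{tr}H$.*

PROOF. Let $H_t$ range over a compact set $\mathcal K$ of positive definite matrices. With or without intercept, $H_{t+l}$ is the sum of a bounded function of $H_t$ and

$$\Psi(y)=\sum_{j=1}^l\mathcal B_0^{j-1}\mathcal A_0(y_jy_j'),\qquad y_j=x_{t+l-j}.$$

Rank-one matrices span the symmetric matrices, and each $\mathcal B_0^{j-1}\mathcal A_0$ is invertible. So the $y_j$ can be chosen successively to make the $l$ summands linearly independent. At that point $\Psi$ has a surjective derivative. Hence the image under $\Psi$ of Lebesgue measure on some bounded set dominates a multiple of Lebesgue measure on a ball. By homogeneity the radius of this ball can be made arbitrarily large.

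By Assumption A and $\mathcal B_0(I)>0$, the conditional density of $y$ is bounded below on bounded sets, uniformly over $\mathcal K$. Thus there is a single ball on which the conditional law of $H_{t+l}$ dominates a fixed multiple of Lebesgue measure, for all $H_t\in\mathcal K$.

By (15), $U_{t+n}>0$ a.s., and $U_{t+n}$ lies in a fixed $\mathcal K$ with conditional probability at least $1/2$. On $\{s=0\}$ this gives Doeblin's condition for $n+l$ steps, and the assertions about $\nu$. Two distinct invariant laws on $\{s>0\}$ would yield two mutually singular ones. Both would charge some $\mathcal K$, and so dominate a multiple of Lebesgue measure on the same ball, which is impossible. The same domination gives the support of $\pi$. □

The next proof uses a test function in the manner of Lamperti [18].

LEMMA 3. *There are a continuous function $\chi$ and $a_0\in(0,\frac12]$ such that $V_t=\ln h_t+\chi(U_t)$ satisfies, on $\{s>0\}$,*

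$$|E(V_{t+1}-V_t\mid\mathcal F_t)-\gamma|\le Kh_t^{-a_0}.\tag{17}$$

*If $\gamma\ge0$ and $0<a\le a_0$, there is a Lipschitz function $\Phi\ge0$ with*

$$E\{\Phi(V_{t+1})-\Phi(V_t)\mid\mathcal F_t\}\ge ch_t^{-a}.\tag{18}$$

PROOF. Write $F(z,e)=XX'$, where $X$ consists of the blocks $s^{1/2}\Omega_0^{1/2}$, $A_iU^{1/2}e$ and $B_iU^{1/2}$. In the Frobenius norm, Araki and Yamagami [1] proved that

$$\|(XX')^{1/2}-(YY')^{1/2}\|_F\le\sqrt2\,\|X-Y\|_F.$$

As $\operatorname{tr}F=\|X\|_F^2\ge c$, both $(F/\operatorname{tr}F)^{1/2}$ and $\ln\operatorname{tr}F$ are Lipschitz in $(U^{1/2},s^{1/2})$, with constant $K(1+|e|)$.

Let $\mathcal P$ be the transition operator on $\{s=0\}$. Then $\mathcal P^jg$ has Lipschitz constant at most $K^{j+1}$ in $U^{1/2}$, while $|\mathcal P^jg-\gamma|\le K(1-c)^j$ by Lemma 2. Using the better bound in each term shows that $\chi=\sum_{j\ge0}(\mathcal P^jg-\gamma)$ is Hölder continuous in $U^{1/2}$, with some exponent $2a_0\le1$. On $\{s=0\}$ we have $g+\mathcal P\chi-\chi=\gamma$. Comparing one step from $(U,s)$ with one step from $(U,0)$ gives (17).

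Note that $V_t$ is bounded below and $|V_{t+1}-V_t|\le K+\ln(1+|\varepsilon_t|^2)$. Since $\operatorname{tr}F\ge ce'Ue$, Assumption A gives, for every $M$,

$$P(V_{t+1}-V_t\ge M\mid\mathcal F_t)\ge c_M>0.\tag{19}$$

For $v_0>0$, let $\Phi(v)=0$ when $v\le v_0$, and $\Phi'(v)=1-e^{-a(v-v_0)}$ when $v>v_0$. This function is convex. If $V_t>v_0$, its first-order Taylor remainder is nonnegative, and is at least $\frac a2e^{-a(V_t+1-v_0)}$ when $V_{t+1}-V_t\ge1$. The left side of (18) is then at least

$$\big(\tfrac12ac_1e^{a(v_0-1)}-K\big)e^{-aV_t},$$

with $c_1$ from (19). Choose $v_0$ to make the bracket positive. If $V_t\le v_0$, the left side is at least $\Phi(v_0+1)P(V_{t+1}\ge v_0+1\mid\mathcal F_t)\ge c$. □

LEMMA 4. *We have $\rho(\mathcal B_0)<e^\gamma$. If $\gamma=0$, then for each $a>0$,*

$$\sum_{t=1}^TEh_t^{-a}\le KT^{1/2},\qquad T^{1/2}\Big/\sum_{t=1}^Th_t^{-2}=O_p(1).$$

PROOF. By the Perron–Frobenius theorem for the cone of positive semidefinite matrices, there is a nonzero $W\ge0$ with $\operatorname{tr}\{W\mathcal B_0(S)\}=\rho(\mathcal B_0)\operatorname{tr}(WS)$ for all $S$. Start the chain without intercept from $\nu$. The ratios $\operatorname{tr}(WH_{t+1})/\operatorname{tr}(WH_t)$ are stationary and ergodic, and a.s. exceed $\rho(\mathcal B_0)$. Their mean logarithm is at most $\lim t^{-1}\ln h_t=\gamma$. This proves the first claim.

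Let $\gamma=0$. Since $|V_t|h_t^{-a_0}\le K$, (17) gives $EV_{t+1}^2\le EV_t^2+K$. Hence $E\Phi(V_{T+1})\le KT^{1/2}$. Summing (18) gives the upper bound for $a\le a_0$, and so for every $a$.

Let $M_t$ be the martingale part of $V_t$. Its conditional variances are a continuous function of $Z_t$, which is bounded away from zero by (19). By (6) and the martingale invariance principle [7], $T^{-1/2}\max_{t\le T}(-M_t)$ converges in law to an a.s. positive variable. Since $V_t$ is bounded below, (17) implies

$$K\sum_{t\le T}h_t^{-a_0}\ge\max_{t\le T}(-M_t)-K.$$

Thus $T^{1/2}/\sum_th_t^{-a_0}=O_p(1)$. Finally, for a suitable $\alpha\in(0,1)$, Hölder's inequality gives

$$\sum_th_t^{-a_0}\le\Big(\sum_th_t^{-a_0/2}\Big)^{1-\alpha}\Big(\sum_th_t^{-2}\Big)^\alpha,$$

and the first sum on the right is $O_p(T^{1/2})$. □

LEMMA 5. *One can choose $\delta_0>0$, $a\in(0,\frac14]$ and $\varrho<e^\gamma$ so that $\|\mathcal B_\zeta^j\|+\|\partial\mathcal B_\zeta^j/\partial\zeta\|\le K\varrho^j$ on $\mathcal N^+$, and*

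$$ER_t^{7/4}\le K,\qquad\sum_{t=1}^TE(R_t^{7/4}h_t^{-a})\le K\sum_{t=1}^TEh_t^{-a}.$$

PROOF. The first assertion holds for small $\delta_0$, by Lemma 4 and Cauchy's formula.

Let $\tilde H_t$ solve (4) with a complex symmetric intercept of norm at most $3\omega_U$, and with complex-linear maps within distance $\eta\le1$ of $\mathcal A_0,\mathcal B_0$. Let $\mu_t\ge1$ be the supremum of $|v'\tilde H_tv|/v'H_tv$ over these coefficients and real unit vectors $v$. Then $\|\tilde H_t\|\le2\mu_th_t$, and (3) gives $|v'\mathcal B_0^n(\tilde H_t)v|\le\mu_tv'\mathcal B_0^n(H_t)v$. Iterating (4) $n$ times, we obtain

$$|v'\tilde H_{t+n}v|\le\mu_tv'\mathcal B_0^n(H_t)v+K(\eta\mu_t+\Lambda_t)h_t,$$

with $K$ independent of $\eta$. By (16) and $H_{t+n}\ge L_th_tI$,

$$\mu_{t+n}\le(\kappa_t+K\eta/L_t)\mu_t+K\Lambda_t/L_t.\tag{20}$$

Put $p=7/4$. By (16) and Lemma 1, we can fix $\eta$ so that the conditional $L^p$ norm of the coefficient of $\mu_t$ is bounded by a constant less than one. Let $b_t=E(\mu_t^ph_t^{-a})$. By (5), $h_{t+n}^{-a}\le K^ah_t^{-a}$. For all small $a\ge0$, Minkowski's inequality and (15) therefore give a constant $\kappa<1$ with

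$$b_{t+n}^{1/p}\le\kappa b_t^{1/p}+K(Eh_t^{-a})^{1/p}.$$

By convexity, $b_{t+n}\le\kappa b_t+KEh_t^{-a}$. As $\mu_t\le K\Lambda_1$ for $t\le n$, both asserted bounds hold with $\mu_t$ in place of $R_t$.

Choose $\delta_0$ so that, on $\mathcal N^+$, $\zeta\in\Upsilon$ and the maps lie within $\eta/2$ of their true values. The matrix $\tilde H_{t+n}$ is a polynomial in the coefficients, bounded by $K(\mu_t+\Lambda_t)h_t$. Cauchy's estimates and the chain rule give $R_{t+n}\le K(\mu_t+\Lambda_t)/L_t$, and likewise $R_t\le K\Lambda_1$ for $t\le n$. Another use of (15) completes the proof. □

LEMMA 6. *For $\theta,\theta^*\in\mathcal N$,*

$$\|D_{ti}(\theta)\|\le KR_t^{1/2},\qquad H_t(\theta^*)\le K(1+|\zeta-\zeta^*|^2R_t)H_t(\theta).\tag{21}$$

*Derivatives of $q_t(\theta)$ of order $j=1,2,3$ are bounded by*

$$KR_t^{j/2}(1+|\zeta-\zeta_0|^2R_t)(1+|\varepsilon_t|^2),$$

*and first derivatives of $J_t(\theta)$ by $KR_t^{3/2}$. In these bounds, apart from the case $j=3$, one factor $R_t^{1/2}$ may be replaced by $\beta_t/\lambda_t$ if a differentiation in $\omega$ is involved. The remainder in the second-order Taylor expansion of $q_t$ about $\theta_0$ is at most $K|\theta-\theta_0|^3R_t^{3/2}(1+|\varepsilon_t|^2)$.*

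PROOF. We use the argument of Glaeser's inequality [13]. For unit $v$, $f(\theta)=v'H_t(\theta)v$ lies between $\lambda_t$ and $R_t\lambda_t$ on $\mathcal N^+$, and its second derivatives are bounded by $R_t\lambda_t$. For $\theta\in\mathcal N$ and $0<\tau\le c$, Taylor's theorem gives

$$0\le f(\theta)-\tau|\nabla f(\theta)|+KR_t\lambda_t\tau^2.$$

The choice $\tau=c\{f/(R_t\lambda_t)\}^{1/2}$ yields $|\nabla f|\le K(R_t\lambda_tf)^{1/2}$. This proves the first part of (21), and shows that $f^{1/2}$ has Lipschitz constant $K(R_t\lambda_t)^{1/2}$ on $\mathcal N$. The second part follows, since changing $\omega$ within $\mathcal O$ alters $f$ by at most the factor $\omega_U/\omega_L$.

Put $y=H_t(\theta)^{-1/2}x_t$. By (21), $|y|^2\le K(1+|\zeta-\zeta_0|^2R_t)|\varepsilon_t|^2$. A derivative of $q_t$ of order $j$ is a linear combination of terms $\operatorname{tr}X$ and $y'Xy$. Here $X$ is a product, of total order $j$, of factors $H_t(\theta)^{-1/2}\{\partial^\alpha H_t(\theta)\}H_t(\theta)^{-1/2}$. A first derivative of $J_t$ involves only traces, of total order three, with factors of order at most two. Each factor is bounded by $KR_t^{|\alpha|/2}$, and also by $K\beta_t/\lambda_t$ if it involves $\omega$ and $|\alpha|\le2$. This proves the derivative bounds.

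For the remainder put $\tau=|\theta-\theta_0|R_t^{1/2}$. If $\tau\le1$, use the bound on third derivatives. If $\tau>1$, (21) bounds $|q_t(\theta)-q_t(\theta_0)|$ by $K\tau^2(1+|\varepsilon_t|^2)$. The same bound holds for the two Taylor terms, and $\tau^2\le\tau^3$. □

LEMMA 7. *If $\gamma\le0$, then $\beta_t/\lambda_t\le K$. If $\gamma=0$, then $E\Xi_T\le KT^{1/2}$. If $\gamma>0$, then a.s. $\beta_t/\lambda_t\to0$ exponentially and $\Xi_T=O(1)$. In every case $\bar q_t-q_t$, $\bar u_t-u_t$ and $\bar J_t-J_t$ tend to zero exponentially, uniformly on $\mathcal N$, a.s.*

PROOF. We have $\lambda_t\ge c$ and $\lambda_t\ge h_t/(dR_t)$. If $\gamma\le0$, then $\varrho<1$ and $\beta_t\le K$. In that case, with $a$ as in Lemma 5,

$$\beta_t\lambda_t^{-1}R_t^{3/2}\le K(R_t/h_t)^aR_t^{3/2}\le KR_t^{7/4}h_t^{-a}.$$

Lemmas 4 and 5 now give the assertion for $\gamma=0$.

By the Borel–Cantelli lemma, $R_t+|\varepsilon_t|^2=O(t)$ a.s. Thus (6) gives $\lambda_t\ge e^{\gamma^+t-o(t)}$. Since $\beta_t\le Kt\max(1,\varrho)^t$, the assertions for $\gamma>0$ follow.

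Finally, $\bar H_t(\theta)-H_t(\theta)=\mathcal B_\zeta^{t-1}(\bar H_1-H_1)$. This difference and its first derivatives are bounded by $K\varrho^t$, and $\varrho^t/\lambda_t\to0$ exponentially. Each of the three differences in the lemma is eventually bounded by $\varrho^t/\lambda_t$ times a polynomial in $R_t$ and $|\varepsilon_t|$. □

LEMMA 8. *Almost surely, $T^{-1}\sum_{t\le T}w_t(\xi)^2$ converges, uniformly on bounded sets, to a continuous nonrandom function $w(\xi)$. If $w(\xi)=0$, then $\tilde{\mathcal A}=\tilde{\mathcal B}=0$; if in addition $\gamma<0$, then $\tilde\Omega=0$.*

PROOF. The variable $w_t(\xi)$ is a bounded continuous function of $(Z_t,\varepsilon_t)$, and is Lipschitz in $\xi$ with a nonrandom constant. Convergence follows from (6) and the martingale strong law. If $w(\xi)=0$, Assumption A and continuity imply that, for $\Pi$-almost all $(U,s)$ and every $e$,

$$s\tilde\Omega+\tilde{\mathcal A}(U^{1/2}ee'U^{1/2})+\tilde{\mathcal B}(U)=0.$$

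Taking $e=0$ gives $s\tilde\Omega+\tilde{\mathcal B}(U)=0$. Since $U>0$, it follows that $\tilde{\mathcal A}=0$. By Lemma 2, the function $\tilde{\mathcal B}(H)$ when $\gamma\ge0$, or $\tilde\Omega+\tilde{\mathcal B}(H)$ when $\gamma<0$, vanishes on an open ball, and hence identically. □

## REFERENCES

[1] ARAKI, H. and YAMAGAMI, S. (1981). An inequality for Hilbert–Schmidt norm. *Comm. Math. Phys.* **81** 89–96.

[2] AVARUCCI, M., BEUTNER, E. and ZAFFARONI, P. (2013). On moment conditions for quasi-maximum likelihood estimation of multivariate ARCH models. *Econometric Theory* **29** 545–566.

[3] BARDET, J.-M. and WINTENBERGER, O. (2009). Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. *Ann. Statist.* **37** 2730–2759.

[4] BERKES, I., HORVÁTH, L. and KOKOSZKA, P. (2003). GARCH processes: Structure and estimation. *Bernoulli* **9** 201–227.

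[5] BOUSSAMA, F., FUCHS, F. and STELZER, R. (2011). Stationarity and geometric ergodicity of BEKK multivariate GARCH models. *Stochastic Process. Appl.* **121** 2331–2360.

[6] BREIMAN, L. (1960). The strong law of large numbers for a class of Markov chains. *Ann. Math. Statist.* **31** 801–803.

[7] BROWN, B. M. (1971). Martingale central limit theorems. *Ann. Math. Statist.* **42** 59–66.

[8] COMTE, F. and LIEBERMAN, O. (2003). Asymptotic theory for multivariate GARCH processes. *J. Multivariate Anal.* **84** 61–84.

[9] ENGLE, R. F. and KRONER, K. F. (1995). Multivariate simultaneous generalized ARCH. *Econometric Theory* **11** 122–150.

[10] EVANS, D. E. and HØEGH-KROHN, R. (1978). Spectral properties of positive maps on $C^*$-algebras. *J. London Math. Soc. (2)* **17** 345–355.

[11] FRANCQ, C. and ZAKOÏAN, J.-M. (2012). Strict stationarity testing and estimation of explosive and stationary generalized autoregressive conditional heteroscedasticity models. *Econometrica* **80** 821–861.

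[12] FRANCQ, C. and ZAKOÏAN, J.-M. (2013). Inference in nonstationary asymmetric GARCH models. *Ann. Statist.* **41** 1970–1998.

[13] GLAESER, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* **13** 203–210.

[14] GONG, H. and JIANG, F. (2026). Tensor-BEKK: Conditional covariance modeling and inference for tensor-valued time series. arXiv:2609.18157.

[15] HAFNER, C. M. and PREMINGER, A. (2009). On asymptotic theory for multivariate GARCH models. *J. Multivariate Anal.* **100** 2044–2054.

[16] JENSEN, S. T. and RAHBEK, A. (2004). Asymptotic normality of the QMLE estimator of ARCH in the nonstationary case. *Econometrica* **72** 641–646.

[17] JENSEN, S. T. and RAHBEK, A. (2004). Asymptotic inference for nonstationary GARCH. *Econometric Theory* **20** 1203–1226.

[18] LAMPERTI, J. (1960). Criteria for the recurrence or transience of stochastic process. I. *J. Math. Anal. Appl.* **1** 314–330.

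[19] MATSUI, M. and PEDERSEN, R. S. (2019). Characterization of the tail behavior of a class of BEKK processes: A stochastic recurrence equation approach. arXiv:1902.08364.

[20] NELSON, D. B. (1990). Stationarity and persistence in the GARCH(1,1) model. *Econometric Theory* **6** 318–334.

[21] ROBINSON, P. M. and ZAFFARONI, P. (2006). Pseudo-maximum likelihood estimation of ARCH($\infty$) models. *Ann. Statist.* **34** 1049–1074.
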